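# Approximate Clustering via Balanced Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider covering points of a metric space by balls so as to minimize the sum of the $\alpha$-th powers of the radii. Bandyapadhyay and Varadarajan gave randomized quasi-polynomial time $(1+\varepsilon)$-approximations for two versions of this task: the Minimum Cost Covering Problem (MCC), and $k$-clustering, where their algorithm uses $(1+\varepsilon)k$ balls. We give one short proof of both results, with running times at least as good. The algorithm is deterministic and needs neither a low-diameter partition nor a reduction of the aspect ratio. Its analysis consists of a halving argument and the pigeonhole principle. In a separate section we show that the extra $\varepsilon k$ balls can be avoided, which answers the main question left open in their paper.

## 1 Introduction

We are given a set $X$ of $n\ge 2$ clients, a set $Y$ of $m$ servers, and a metric $d$ on $X\cup Y$. A *ball* $B(y,r)=\{z\in X\cup Y: d(y,z)\le r\}$ has its center $y$ in $Y$ and has *cost* $r^\alpha$, where $\alpha\ge1$ is a fixed constant. We only consider balls that contain a client. A *cover* of $P\subseteq X$ is a set of balls whose union contains $P$, and its cost is the sum of their costs. For $1\le k\le n$, let $\mathrm{opt}_k$ be the least cost of a cover of $X$ by at most $k$ balls. Finding such a cover is the *Minimum Cost Covering Problem* (MCC) when $k=n$, and *$k$-clustering* when $Y=X$.

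MCC models the assignment of transmission power in wireless networks. The primal-dual method of Charikar and Panigrahy [6] approximates it within $3^\alpha$ in polynomial time, and Bilò et al. [5] gave a PTAS for Euclidean spaces of fixed dimension. For $k$-clustering, the method of [6] gives a factor of $2^{O(\alpha)}$, and Friggstad and Jamshidian [7] obtain $11.078$ when $\alpha=2$. More is known for $\alpha=1$. Gibson et al. [8] gave a quasi-polynomial time approximation scheme, and Grandoni, Gupta and Yadav [9] recently gave a scheme that is fixed-parameter tractable in $k$.

For general $\alpha$ and general metrics, Bandyapadhyay and Varadarajan [3] proved the following. Let $L=1+\log(d_{\max}/d_{\min})$, where $d_{\max}$ and $d_{\min}$ are the largest and smallest distances between distinct clients.

- For MCC, a cover of expected cost at most $(1+\varepsilon)\,\mathrm{opt}_n$ can be found in time $(mn)^{O(\alpha L^2\log n/\varepsilon^2)^\alpha L}$.
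- For $k$-clustering, a cover with at most $(1+\varepsilon)k$ balls and cost at most $(1+\varepsilon)\,\mathrm{opt}_k$ can be found with probability at least $1-1/n$ in time $n^{O((L\log n/\varepsilon)^\alpha L)}$.

Their algorithms recurse on a random partition, in the style of Bartal [4], into blocks of half the diameter. The key lemma bounds the expected number of blocks that meet a small ball. The shortest route we know to a lemma of this kind is the exponential start time analysis of Miller, Peng, Vladu and Xu [12]. That substitution leaves the rest of the proof in place: repeated sampling to control cost and cardinality together, a dynamic program over the blocks, and a preprocessing step, omitted in [3], that makes $L$ logarithmic. We show that the partition can be avoided altogether.

### 1.1 Our Results and Techniques

Let $0<\varepsilon\le1$ and $\Lambda=\min\{L,\log(4k/\varepsilon)\}$. We give a deterministic algorithm that finds a cover with at most $(1+\varepsilon)k$ balls and cost at most $(1+\varepsilon)\,\mathrm{opt}_k$ in time
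$$(mn)^{O((\Lambda\log n/\varepsilon)^\alpha\Lambda)}.$$
This implies both results above, and the bound is quasi-polynomial for every aspect ratio. Sections 2 and 3 contain the whole proof, which relies on no outside result.

We measure progress by the *cost* of the unknown solution, in place of the diameter. We fix a list of $n^3$ ways to cut the clients in two. For any cover, once a few balls are guessed, some cut on the list leaves at most two thirds of the cost on each side and duplicates very little. The algorithm tries every guess and every cut, and recurses.

Guessing the large balls, and comparing a solution with a single ball, are ideas from [3]; see also [8]. Recursion on cheap balanced cuts comes from Adamaszek and Wiese [1]. Mustafa, Raman and Ray [13] applied it, together with a rounding of the costs, to geometric set cover. Those works obtain their cuts from planar separators. A two-way recursion on distance thresholds is used in [9] for the sum of diameters. Taking the cheapest of several parallel cuts is the shifting strategy of Hochbaum and Maass [10]. Our Lemma 1 resembles the dichotomy of Leighton and Rao [11] between a heavy ball and a good cut, and its proof resembles the halving of identifiers in Awerbuch et al. [2]. Our contribution is the observation that halving yields a short, explicit list of cuts that makes this kind of recursion work in every metric.

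Section 4, which is not needed for the results above, removes the extra $\varepsilon k$ balls. This was posed as an open problem in [3], and we know of no earlier solution for $\alpha>1$.

Logarithms are to base 2. Arithmetic and comparisons on distances and costs take unit time.

## 2 The Cutting Scheme

Number the clients $x_1,\dots,x_n$ arbitrarily. An *interval* is a nonempty set $I=\{x_i,x_{i+1},\dots,x_j\}$. Write $d(x,I)=\min_{z\in I}d(x,z)$. A *cut* is a set of the form
$$N(I,t)=\{x\in X: d(x,I)\le t\},$$
where $I$ is an interval and $t\ge0$. There are at most $n^3$ cuts, and $X$ is one of them. Let $\ell=1+\lceil\log n\rceil$.

**Lemma 1.** *Let $w$ be a nonnegative weight on the clients with $w(X)\le C$, and let $\delta>0$. Suppose that $w(N(\{x\},\ell\delta))\le 2C/3$ for every client $x$. Then there are an interval $I$ and a number $t\ge0$ such that*
$$w(X\setminus N(I,t))\le 2C/3\qquad\text{and}\qquad w(N(I,t+\delta))\le 2C/3.$$

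*Proof.* Start with $I=X$ and $t=0$, so that the first inequality holds. While the second fails and $|I|\ge2$, split $I$ into two intervals of size at most $\lceil |I|/2\rceil$. Their $(t+\delta)$-neighborhoods have union $N(I,t+\delta)$, so one of the two intervals, say $I'$, has $w(N(I',t+\delta))>C/3$. Replace $(I,t)$ by $(I',t+\delta)$. This preserves the first inequality.

There are at most $\ell-1$ such steps, so $t+\delta\le\ell\delta$ throughout. Hence, if we reach $|I|=1$, the second inequality holds by hypothesis. ∎

## 3 Algorithm for MCC and $k$-clustering

Let $q$ be a positive integer, to be fixed in Section 3.3, and let $\gamma=18q\ell$.

### 3.1 A Structure Lemma

**Lemma 2.** *Let $\mathcal O$ be a cover of $P\subseteq X$ of cost $C>0$. There are a set $\mathcal Q$ of at most $\gamma^\alpha$ balls, a cut $H$, and sets $\mathcal O_1,\mathcal O_2\subseteq\mathcal O$ with the following properties, where $P'$ is the part of $P$ not covered by $\mathcal Q$.*

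1. *$\mathcal O_1$ covers $P'\cap H$, and $\mathcal O_2$ covers $P'\setminus H$.*
2. *Each of $\mathcal O_1,\mathcal O_2$ costs at most $2C/3$.*
3. *The costs of $\mathcal Q,\mathcal O_1,\mathcal O_2$ sum to at most $(1+2/q)C$, and their cardinalities sum to at most $(1+2/q)|\mathcal O|$.*

*Proof.* Put $r=C^{1/\alpha}/\gamma$ and $\delta=4qr$. Call a ball of $\mathcal O$ *small* if its radius is at most $r$, and *large* otherwise. In each small ball $B$ choose a client $a(B)$, its *anchor*. Let $w(x)$ be the total cost of the small balls anchored at $x$.

**Case 1: $w(N(\{x\},\ell\delta))>2C/3$ for some client $x$.** Let $\mathcal S$ be the set of small balls anchored in $N(\{x\},\ell\delta)$. Their union has diameter at most
$$2\ell\delta+4r\le 3\ell\delta=\tfrac23C^{1/\alpha}.$$
So the ball $B^*$ of radius $3\ell\delta$ about the center of any one of them contains them all. It costs $(2/3)^\alpha C\le 2C/3<\mathrm{cost}(\mathcal S)$. All three properties hold with $\mathcal Q=\{B^*\}$, $H=X$, $\mathcal O_1=\mathcal O\setminus\mathcal S$ and $\mathcal O_2=\emptyset$.

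**Case 2: there is no such client.** Let $\mathcal Q$ be the set of large balls. Each costs more than $C/\gamma^\alpha$, so $|\mathcal Q|\le\gamma^\alpha$. Take $I$ and $t$ from Lemma 1, and put $f(B)=d(a(B),I)$ for each small ball $B$.

Divide $(t,t+\delta]$ into $q$ ranges of length $4r$. The quantities $\mathrm{cost}(B)/C+1/|\mathcal O|$ sum to at most $2$ over the small balls. So for one of the ranges, say $(\theta-2r,\theta+2r]$, the set $\mathcal S$ of small balls with $f(B)$ in that range satisfies
$$\mathrm{cost}(\mathcal S)\le 2C/q\qquad\text{and}\qquad|\mathcal S|\le 2|\mathcal O|/q.$$
Let $H=N(I,\theta)$, and let
$$\mathcal O_1=\{B\text{ small}: f(B)\le\theta+2r\},\qquad \mathcal O_2=\{B\text{ small}: f(B)>\theta-2r\}.$$

Every $x\in P'$ lies in some small ball $B$, and then $|d(x,I)-f(B)|\le2r$. This gives property 1. The balls of $\mathcal O_1$ are anchored in $N(I,t+\delta)$ and those of $\mathcal O_2$ in $X\setminus N(I,t)$, so Lemma 1 gives property 2. Property 3 holds because only the balls of $\mathcal O_1\cap\mathcal O_2=\mathcal S$ are counted twice. ∎

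### 3.2 The Algorithm

Let $\mathcal D$ consist of the at most $mn$ balls $B(y,d(x,y))$ with $x\in X$ and $y\in Y$. Every ball can be shrunk to a ball of $\mathcal D$ that contains the same clients, so we may take $\mathcal Q\subseteq\mathcal D$ in Lemma 2. The *trivial cover* of $P$ takes, for each client of $P$, a cheapest ball containing it.

The following procedure returns a list of covers of $P$. The integer $h\ge0$ bounds the depth of the recursion.

> **COVERS$(P,h)$**
>
> 1. Start a list with the trivial cover of $P$. If $h=0$, return this list.
> 2. For each $\mathcal Q\subseteq\mathcal D$ with $|\mathcal Q|\le\gamma^\alpha$, and each cut $H$:
>    - Let $P'$ be the part of $P$ not covered by $\mathcal Q$.
>    - Compute COVERS$(P'\cap H,h-1)$ and COVERS$(P'\setminus H,h-1)$.
>    - For each $\mathcal A_1$ returned by the first call and each $\mathcal A_2$ returned by the second, add $\mathcal Q\cup\mathcal A_1\cup\mathcal A_2$ to the list.
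> 3. Keep one cheapest cover of each cardinality in the list, and return the list.

The overall algorithm outputs the cheapest cover in COVERS$(X,h)$ that has at most $(1+\varepsilon)k$ balls.

### 3.3 Approximation Guarantee

Call a ball *shared* if it contains at least two clients. A shared ball has positive cost.

**Lemma 3.** *Let $\mathcal O$ be a cover of $P$ such that $\mathrm{cost}(\mathcal O)<(3/2)^h\,\mathrm{cost}(B)$ for every shared ball $B\in\mathcal O$. Then* COVERS$(P,h)$ *contains a cover whose cost and cardinality are at most $(1+2/q)^h$ times those of $\mathcal O$.*

*Proof.* We use induction on $h$. If $\mathcal O$ has no shared ball, then it uses a different ball for each client of $P$, and the trivial cover is at least as good in both respects. This includes the case $h=0$, because no ball of $\mathcal O$ costs more than $\mathcal O$.

Otherwise $h\ge1$ and $\mathrm{cost}(\mathcal O)>0$. Consider the iteration of Step 2 with the $\mathcal Q$ and $H$ of Lemma 2. By properties 1 and 2, the subsets $\mathcal O_1,\mathcal O_2$ of $\mathcal O$ satisfy the hypothesis for the two recursive calls. These calls therefore return covers $\mathcal A_1,\mathcal A_2$ whose costs and cardinalities are at most $(1+2/q)^{h-1}$ times those of $\mathcal O_1,\mathcal O_2$. By property 3, the cover $\mathcal Q\cup\mathcal A_1\cup\mathcal A_2$ is as required. Step 3 keeps a cover of the same cardinality and no greater cost. ∎

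It remains to see that a small depth suffices.

**Lemma 4.** *For each $\mu\in\{(1+2^L)^\alpha,\ 4k/\varepsilon\}$, there is a cover $\mathcal O$ of $X$, with at most $k$ balls and cost at most $(1+\varepsilon/3)\,\mathrm{opt}_k$, such that $\mathrm{cost}(\mathcal O)\le\mu\cdot\mathrm{cost}(B)$ for every shared ball $B\in\mathcal O$.*

*Proof.* For the first value, take an optimal cover. A shared ball has radius $\rho\ge d_{\min}/2$. The concentric ball of radius $\rho+d_{\max}\le(1+2^L)\rho$ covers $X$ by itself, so $\mathrm{opt}_k\le(1+2^L)^\alpha\rho^\alpha$.

For the second value, enlarge each ball of an optimal cover so that its cost grows by $\varepsilon\,\mathrm{opt}_k/(3k)$. The total cost is then at most $(1+\varepsilon/3)\,\mathrm{opt}_k\le\frac43\mathrm{opt}_k$, which is at most $4k/\varepsilon$ times the cost of any one ball. ∎

Let $\mu$ be the smaller of the two values, let $h$ be the least integer with $(3/2)^h>\mu$, and let $q=\lceil6h/\varepsilon\rceil$. Then
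$$(1+2/q)^h(1+\varepsilon/3)\le e^{2\varepsilon/3}\le1+\varepsilon .$$
By Lemmas 3 and 4, COVERS$(X,h)$ contains a cover with at most $(1+\varepsilon)k$ balls and cost at most $(1+\varepsilon)\,\mathrm{opt}_k$.

For the running time, note that each call makes at most $2n^3(mn+1)^{\gamma^\alpha}$ recursive calls and returns at most $mn+1$ covers. The total time is therefore $(mn)^{O(\gamma^\alpha h)}$. Here $h=O(\min\{\alpha L,\log(4k/\varepsilon)\})$ and $\gamma=O(h\log n/\varepsilon)$, and the constants in these three bounds are absolute. Since $\alpha$ is fixed, we obtain the following.

**Theorem 5.** *Let $0<\varepsilon\le1$ and $\Lambda=\min\{L,\log(4k/\varepsilon)\}$. A cover of $X$ with at most $(1+\varepsilon)k$ balls and cost at most $(1+\varepsilon)\,\mathrm{opt}_k$ can be computed deterministically in time $(mn)^{O((\Lambda\log n/\varepsilon)^\alpha\Lambda)}$.*

Taking $k=n$ gives the theorem of [3] on MCC, and taking $Y=X$ gives their theorem on $k$-clustering.

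## 4 Algorithm for $k$-clustering without Extra Balls

The extra balls arise because a ball near the cut is used on both sides. We compensate by first merging such a ball with a neighbor. Some balls have no close neighbor, and we adjust the cut so that it does not split their clients.

Fix $P'\subseteq X$. A nonempty set $K\subseteq P'$ is *isolated* if $d(u,v)>\mathrm{diam}(K)$ for all $u\in K$ and $v\in P'\setminus K$. This is a classical notion in hierarchical clustering. An isolated set $K$ equals $\{v\in P':d(u,v)\le\mathrm{diam}(K)\}$ for every $u\in K$. Hence there are at most $n^2$ isolated sets, and any two that intersect are nested.

For a cut $H$ and $s\ge0$, the *rounded cut* $H_s$ is the union of the isolated sets of diameter at most $s$ that meet $H$. There are at most $n^5$ rounded cuts of $P'$, and they can be listed in polynomial time. They have two properties.

- $H_s$ contains $P'\cap H$, since singletons are isolated. Every point of $H_s$ is within distance $s$ of $H$.
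- An isolated set $K$ of diameter at most $s$ that meets $H_s$ is contained in $H_s$. Indeed, $K$ meets some set $K'$ of the union. Either $K\subseteq K'$, or $K\supseteq K'$ and then $K$ is itself one of the sets of the union.

We modify Step 2 of COVERS so that it allows $|\mathcal Q|\le(4\gamma)^\alpha$ and tries all rounded cuts of $P'$ in place of the cuts. Let $\lambda=10^\alpha/q$.

**Lemma 6.** *Let $\mathcal O$ be a cover of $P$ of cost $C>0$. There are a set $\mathcal Q$ of at most $(4\gamma)^\alpha$ balls, a rounded cut $H'$ of the part $P'$ of $P$ not covered by $\mathcal Q$, and sets of balls $\mathcal O_1,\mathcal O_2$ with the following properties.*

1. *$\mathcal O_1$ covers $H'$, and $\mathcal O_2$ covers $P'\setminus H'$.*
2. *Each of $\mathcal O_1,\mathcal O_2$ costs at most $(2/3+\lambda)C$, and none of their balls is cheaper than the cheapest ball of $\mathcal O$.*
3. *The costs of $\mathcal Q,\mathcal O_1,\mathcal O_2$ sum to at most $(1+2\lambda)C$, and their cardinalities sum to at most $|\mathcal O|$.*

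*Proof.* Follow the proof of Lemma 2 with $4q$ in place of $q$, so that $r=C^{1/\alpha}/(4\gamma)$ and $\delta=16qr$. Case 1 is unchanged, with $H'=P'$.

In Case 2, define $\mathcal Q,I,t,f$ as before, and divide $(t,t+\delta]$ into $q$ ranges of length $16r$. For one of them, say $(\theta-8r,\theta+8r]$, the set $\mathcal S$ of small balls with $f(B)$ in that range costs at most $C/q$. Let $H=N(I,\theta)$ and $H'=H_{2r}$. Then
$$d(x,I)\le\theta+2r\ \text{ for }x\in H',\qquad d(x,I)>\theta\ \text{ for }x\in P'\setminus H'.\tag{1}$$

Assign each client of $P'$ to one small ball that contains it, and let $K_B$ be the set of clients assigned to $B$. Call $B$ *split* if $K_B$ meets both $H'$ and $P'\setminus H'$. In that case $K_B$ is not isolated, because its diameter is at most $2r$. So some client assigned to a different small ball $B'$ is within distance $\mathrm{diam}(K_B)$ of $K_B$. Join $B$ and $B'$ by an edge. The anchors of both balls are within distance $6r$ of every client of $K_B$, so (1) shows that $B,B'\in\mathcal S$.

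Let $\mathcal V\subseteq\mathcal S$ be the set of endpoints of these edges, and keep a minimal set of edges that touches all of $\mathcal V$. Each remaining edge has an endpoint of degree one, so $\mathcal V$ is partitioned into stars of at least two balls each.

Consider a star whose largest radius is $\rho$. Each of its balls has diameter at most $2\rho$, and adjacent balls are within distance $2\rho$ of each other, so their union has diameter at most $10\rho$. Thus the largest ball, with its radius multiplied by $10$, contains the whole star. Let $\mathcal M$ consist of these enlarged balls, one for each star. Then
$$|\mathcal M|\le|\mathcal V|/2\qquad\text{and}\qquad\mathrm{cost}(\mathcal M)\le10^\alpha\,\mathrm{cost}(\mathcal S)\le\lambda C.$$

Let $\mathcal O_1$ consist of $\mathcal M$ and the small balls $B\notin\mathcal V$ for which $K_B$ meets $H'$. Define $\mathcal O_2$ in the same way with $P'\setminus H'$. Property 1 holds by construction. No ball outside $\mathcal V$ is split, so only $\mathcal M$ is counted twice, and property 3 follows. Finally, by (1), the balls of $\mathcal O_1\setminus\mathcal M$ have $f(B)\le\theta+4r\le t+\delta$, and those of $\mathcal O_2\setminus\mathcal M$ have $f(B)>\theta-2r\ge t$. By Lemma 1 each of these two sets costs at most $2C/3$. As no radius was decreased, property 2 follows. ∎

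As before, we may take $\mathcal Q\subseteq\mathcal D$. Let $h$ be the least integer with $(4/3)^h>4k/\varepsilon$, and let $q=\lceil12\cdot10^\alpha h/\varepsilon\rceil$. Then $\lambda\le\varepsilon/(12h)$, and so $2/3+\lambda\le3/4$.

Suppose that $\mathcal O$ covers $P$ and that $\mathrm{cost}(\mathcal O)<(4/3)^j\,\mathrm{cost}(B)$ for *every* $B\in\mathcal O$. We claim that the modified COVERS$(P,j)$ contains a cover with at most $|\mathcal O|$ balls and cost at most $(1+2\lambda)^j\,\mathrm{cost}(\mathcal O)$. We use induction on $j$. If $\mathcal O$ is empty, then so are $P$ and its trivial cover. Otherwise $j\ge1$ and $\mathrm{cost}(\mathcal O)>0$, and we apply Lemma 6. By properties 1 and 2, the covers $\mathcal O_1,\mathcal O_2$ satisfy the hypothesis for $j-1$, and property 3 then gives the claim.

If $\mathrm{opt}_k=0$, then an optimal cover has no shared ball, and the trivial cover of $X$ has at most $k$ balls and cost $0$. Otherwise the claim applies, with $j=h$, to the enlarged cover in the proof of Lemma 4. Since $(1+2\lambda)^h(1+\varepsilon/3)\le e^{\varepsilon/2}\le1+\varepsilon$, it suffices to output the cheapest listed cover with at most $k$ balls. The running time is bounded as in Section 3.3.

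**Theorem 7.** *Let $0<\varepsilon\le1$ and $\Lambda'=\log(4k/\varepsilon)$. A cover of $X$ with at most $k$ balls and cost at most $(1+\varepsilon)\,\mathrm{opt}_k$ can be computed deterministically in time $(mn)^{O((\Lambda'\log n/\varepsilon)^\alpha\Lambda')}$.*

## 5 Conclusions

For $\alpha>1$ one cannot expect a separator that meets only a few optimal balls [3]. Lemma 2 shows that it is enough to meet a small fraction of them, by cost and by number, and that neighborhoods of intervals supply such separators in every metric. Whether MCC or $k$-clustering has a polynomial time approximation scheme in general metrics remains open as far as we know, even for $\alpha=1$.
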